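\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gk}{\Gamma_k^+}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Supercritical $\sigma_k$ equations]{Liouville theorems for supercritical $\sigma_k$ equations up to the optimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in dimension $2k+1$ every entire admissible solution of the $k$-Hessian Lane--Emden equation, or of its $\sigma_k$-Yamabe counterpart, is rotationally symmetric. All supercritical exponents are allowed, and nothing is assumed at infinity. Bounded solutions are symmetric for every smooth positive right-hand side $f(u)$. In each higher dimension there are non-symmetric solutions.
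\end{abstract}

\maketitle

\section{Introduction}

This paper concerns entire solutions of a family of fully nonlinear equations that contains the $\sigma_k$-Yamabe and $k$-Hessian equations. Fix integers $2\le k\le n/2$ and a number $\rho\ge0$. Following Fang--Ma--Wei \cite{FMW}, put
\[
A(\rho,u)=-\nabla^2u+\rho\,\nabla u\otimes\nabla u-\frac\rho2|\nabla u|^2I .
\]
Thus $A(0,u)=-\nabla^2u$, and $A(1,u)$ is the Schouten tensor of $e^{2u}|dx|^2$. Let $\Gk$ be the cone of symmetric matrices with $\sigma_1,\dots,\sigma_k>0$. We consider $C^2$ solutions of
\begin{equation}\label{eq:PDE}
\sigma_k(A(\rho,u))=f(u),\qquad A(\rho,u)\in\Gk\qquad\text{in }\R^n,
\end{equation}
where $f$ is smooth and positive on an open interval containing the range of $u$. No monotonicity of $f$ is assumed. We call $u$ \emph{radial} if it is rotationally symmetric about some point.

Fang--Ma--Wei proved that every solution is radial when $n=4$, $k=2$, $\rho>0$ and $f=e^{\beta u}p(u)$, with $\beta>0$ and $p$ positive and polynomial-like. Their main tool is a monotone quantity attached to the level sets of $u$. Ours is a flux inequality across hyperplanes, which holds in every dimension. To state its consequence, set
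\[
(U,\kappa)=\begin{cases}
\big(e^{\frac{n-2k}{2k}\rho u},\ k-1\big), & \rho>0\text{ and }n>2k,\\
(u,\ 0), & \text{otherwise},
\end{cases}
\]
and
\[
m(x,R)=\min_{\overline{B_R(x)}}U,\qquad \delta(x,R)=m(x,R)-m(x,8R).
\]
Let $t(x,R)$ be the least $t$ such that $\max_{\partial B_r(x)}U\le t$ for a set of radii $r\in[R,2R]$ of measure at least $R/2$. Define
\[
\Theta(x,R)=R^{n-2k-1}\,t(x,R)^{\kappa}\,\big(t(x,R)-m(x,8R)\big)\,\delta(x,R)^k .
\]

\begin{thm}\label{thm:criterion}
Let $u$ solve \eqref{eq:PDE}. If $\liminf_{R\to\infty}\Theta(x,R)=0$ for every $x\in\R^n$, then $u$ is radial.
\end{thm}

Two applications follow quickly. The first concerns high dimensions.

\begin{thm}\label{thm:high}
Let $n\ge2k+2$. A solution of \eqref{eq:PDE} is radial in each of the following cases:
\begin{enumerate}
\item $\rho=0$, $u$ is bounded, and $\int_{B_R}f(u)\,dx=o(R)$ as $R\to\infty$;
\item $\rho=0$ and $0<u(x)=o\big(|x|^{-\frac{n-2k-1}{k+1}}\big)$ as $|x|\to\infty$;
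\item $\rho>0$ and $e^{\rho u(x)}=o\big(|x|^{-\frac{n-2k-1}{n-2k}}\big)$ as $|x|\to\infty$.
\end{enumerate}
\end{thm}

The second addresses two questions raised in \cite{FMW}.

\begin{thm}\label{thm:even}
Let $n=2k$. If $\rho>0$, every solution of \eqref{eq:PDE} is radial. If $\rho=0$, the same holds for every solution with
\begin{equation}\label{eq:growth}
\liminf_{R\to\infty}R^{-\frac1{k+1}}\Big(u(0)-\min_{\overline{B_R}}u\Big)=0 .
\end{equation}
\end{thm}

Our main theorem treats the remaining dimension. Here the total integral of $f(u)$ may be infinite, and no decay is known in advance.

\begin{thm}\label{thm:main}
Let $n=2k+1$ and let $u$ solve \eqref{eq:PDE}, with $u>0$ if $\rho=0$. Then $u$ is radial in each of the following cases:
\begin{enumerate}
\item $u$ is bounded from above;
\item $\rho=0$, $f$ is defined on $(0,\infty)$ and bounded on $(0,1]$, and
\[
\lim_{s\to\infty}\frac{sf'(s)}{f(s)}=q\in(k,\infty),\qquad q\ne k(2k+3);
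\]
\item $\rho>0$, $f$ is defined on $\R$ and bounded on $(-\infty,0]$, and
\[
\lim_{s\to\infty}\frac{f'(s)}{f(s)}=\beta\in(0,\infty),\qquad \beta\ne2k\rho .
\]
\end{enumerate}
\end{thm}

The two excluded values are the critical exponents, at which the model equations have already been classified \cite{DFGQ,LL}. Hence the model equations are now settled for all exponents.

\begin{cor}\label{cor:model}
In $\R^{2k+1}$, every admissible solution of either of the equations
\begin{align}
\sigma_k(-\nabla^2u)&=u^q,\quad u>0, && q>0,\label{eq:LE}\\
\sigma_k(A(\rho,u))&=e^{\beta u}p(u), && \rho,\beta>0,\ p\text{ a positive polynomial},\label{eq:FMW}
\end{align}
is radial.
\end{cor}

\begin{rem}
The dimension is optimal: all three cases of Theorem \ref{thm:main} fail for every $n\ge2k+2$. In Theorem \ref{thm:high}(1), $o(R)$ cannot be replaced by $O(R)$. The examples are in Section \ref{sec:examples}.
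\end{rem}

We now place these results among earlier ones. The $\sigma_k$-Yamabe equation was introduced by Viaclovsky \cite{V} and corresponds to $f=e^{2k\rho u}$. Its entire solutions were classified by Caffarelli--Gidas--Spruck \cite{CGS} for $k=1$, by Chang--Gursky--Yang \cite{CGY} for $k=2$ and $n=4,5$, and by Li--Li \cite{LL} in general. Li--Li also excluded solutions for $f=e^{\beta u}$ with $\beta<2k\rho$. For $\beta>2k\rho$ the Kelvin transform gives an inequality of the wrong sign. The theorem of \cite{FMW} reaches this supercritical range when $n=2k=4$.

For \eqref{eq:LE} in $\R^n$ the critical exponent is $q_*=\frac{k(n+2)}{n-2k}$. Phuc--Verbitsky \cite{PV} and Ou \cite{Ou} excluded solutions for $q\le\frac{nk}{n-2k}$. Recently Dai--Fu--Gui--Qin \cite{DFGQ} excluded them for all $q<q_*$ and proved that all solutions are radial for $q=q_*$. For $q>q_*$ radial solutions exist \cite{WL}, but we know of no earlier symmetry theorem with $k\ge2$. For $k=1$, Zou \cite{Z} proved symmetry when $\frac{n+2}{n-2}<q<\frac{n+1}{n-3}$, assuming $u\le C|x|^{-2/(q-1)}$. Theorem \ref{thm:high}(2) contains the Hessian version of this result: solutions of \eqref{eq:LE} with $u\le C|x|^{-2k/(q-k)}$ are radial if $k<q<\frac{k(n+1)}{n-1-2k}$.

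For $n=2k$, it is conjectured in \cite{FMW} that solutions of $\sigma_k(-\nabla^2u)=e^{nu}$ are radial. Some hypothesis is necessary, as Section \ref{sec:examples} shows. In \cite{DFGQ} the conclusion is proved under an integral condition that forces $\min_{\overline{B_R}}u\ge-C\ln R$ along a sequence of radii. That condition is verified there for solutions of finite mass that tend to $-\infty$. Theorem \ref{thm:even} allows power growth and an arbitrary $f$.

Here is the idea of the proof. Given any hyperplane, say $\{x_1=0\}$, consider
\[
W(x_1,y)=\min_{|s|\le|x_1|}u(s,y).
\]
This function is an admissible supersolution, and it is monotone on each side of the hyperplane. Translation invariance provides a stress tensor for \eqref{eq:PDE}, and $W$ has the same normal stress on the hyperplane as $u$. So the failure of $W$ to be a solution is bounded by a flux at infinity, and this flux is at most $C\Theta$. If the flux vanishes, $W$ has no corner where it is strictly decreasing, which forces $u$ to be radial. For unbounded solutions in dimension $2k+1$, we must find many large spheres on which $U$ stays bounded. Potential theory bounds $U$ on most spheres by the logarithm of an energy. The Pohozaev identity bounds that energy by a power of $U$ on those spheres. The two estimates close each other.

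Several ideas are borrowed. The use of $W$ is modeled on Brock's continuous Steiner symmetrization \cite{Br}; the point of taking a minimum is that it preserves admissibility. Midpoints of superlevel intervals also appear in recent work on Lane--Emden systems \cite{GHPY}. Reflection was combined with unique continuation by Lopes \cite{Lo}. Feeding estimates on well chosen spheres into a Pohozaev identity is the strategy of Serrin--Zou \cite{SZ} and Souplet \cite{So}. The potential theory is due to Trudinger--Wang \cite{TW} and Labutin \cite{La}. Our divergence identities are relatives of those in \cite{V,Go,Han}.

Some cases remain outside our method. We do not know whether the exponent in \eqref{eq:growth} is optimal. For $n=2k+1$ we do not treat unbounded solutions with a general $f$ of critical growth. The condition $\rho\ge0$ is needed in Lemma \ref{lem:W}.

Section \ref{sec:prelim} collects algebraic facts and potential estimates. Section \ref{sec:flux} proves the flux inequality and Theorem \ref{thm:criterion}. Sections \ref{sec:local} and \ref{sec:integral} contain the two estimates for $n=2k+1$. The remaining theorems are proved in Section \ref{sec:proofs}, and Section \ref{sec:examples} gives the examples. The divergence identities are derived in the Appendix.

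\section{Preliminary discussion}\label{sec:prelim}

Since $A(\rho,u)=\rho^{-1}A(1,\rho u)$ for $\rho>0$, we assume that $\rho\in\{0,1\}$, except in Section \ref{sec:examples}. Solutions of \eqref{eq:PDE} are smooth by elliptic regularity, and they are not constant.

The Newton tensors of a symmetric matrix $A$ are $T_0=I$ and $T_l=\sigma_lI-T_{l-1}A$. They commute with $A$, and
\[
\tr T_l=(n-l)\sigma_l,\qquad T_l:A=(l+1)\sigma_{l+1}.
\]
The entry $(T_l)_{11}$ is $\sigma_l$ of the matrix obtained by deleting the first row and column. We use the following standard facts; see \cite{W}. The cone $\Gk$ is convex, and $\sigma_l^{1/l}$ is concave on it for $l\le k$. For $l<k$ we have $T_l>0$ on $\Gk$, so $|T_l|\le C\sigma_l$. For $A,B\in\overline{\Gk}$ and $1\le l\le k$,
\begin{equation}\label{eq:garding}
\sigma_l(A+B)\ge\sigma_l(A)+T_{l-1}(A):B\ge\sigma_l(A).
\end{equation}
Also $\sigma_l(1-\frac nk,1,\dots,1)=\binom{n-1}{l-1}(\frac nl-\frac nk)$. Hence, for $X\in\R^n$,
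\begin{equation}\label{eq:Q}
\tfrac12|X|^2I-c\,X\otimes X\in\overline{\Gk}\qquad\text{whenever }c\le\tfrac n{2k}.
\end{equation}
In particular $c=1$ is allowed.

\begin{lem}\label{lem:U}
Let $u$ be any smooth function with $A=A(\rho,u)\in\Gk$. Then $-\nabla^2U\in\Gk$. For $l\le k$ we have $\sigma_l(A)\le\sigma_l(-\nabla^2U)$ if $\kappa=0$, and $\sigma_l(A)\le CU^{-l}\sigma_l(-\nabla^2U)$ otherwise.
\end{lem}

\begin{proof}
If $\kappa=0$, then $-\nabla^2U=A+\rho(\frac12|\nabla u|^2I-\nabla u\otimes\nabla u)$. Otherwise
\begin{equation}\label{eq:HessU}
-\nabla^2U=\frac{n-2k}{2k}\,U\Big(A+\frac12|\nabla u|^2I-\frac n{2k}\nabla u\otimes\nabla u\Big).
\end{equation}
Apply \eqref{eq:Q} and \eqref{eq:garding}.
\end{proof}

In the next two statements $V\ge0$ is smooth on $\overline{B_8}$ and $-\nabla^2V\in\overline{\Gk}$. We evaluate $\sigma_l$ and $T_l$ at $-\nabla^2V$, and put
\[
\theta_V(x,s)=s^{2k-n}\int_{B_s(x)}\sigma_k\,dx,\qquad d=\min_{\overline{B_1}}V .
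\]

\begin{thm}[{\cite[Theorems 3.1 and 4.3]{TW}, \cite[Theorem 2.1]{La}}]\label{thm:TWL}
If $0\le l<k$ and $0\le b<\frac{n(k-l)}{n-k}$, or if $l=k$ and $b=0$, then
\begin{equation}\label{eq:TW}
\int_{B_5}|\nabla V|^b\sigma_l\,dx\le C\Big(\int_{B_6}V\,dx\Big)^{b+l}.
\end{equation}
For $y\in B_3$,
\begin{equation}\label{eq:Labutin}
V(y)\le C\inf_{B_{1/4}(y)}V+C\int_0^{1/2}\theta_V(y,s)^{\frac1k}\frac{ds}s .
\end{equation}
The constants depend only on $n$, $k$ and $b$.
\end{thm}

Since $V$ is superharmonic, the mean value inequality gives $\int_{B_6}V\le Cd$. So the right side of \eqref{eq:TW} is at most $Cd^{b+l}$, and the infimum in \eqref{eq:Labutin} is at most $Cd$.

\begin{lem}\label{lem:potential}
Let $0\le l<k$.
\begin{enumerate}
\item For $x\in\overline{B_2}$ and $0\le r\le\frac14$,
\[
\min_{|y-x|\le r}V(y)\le Cd+C\int_r^1\theta_V(x,s)^{\frac1k}\frac{ds}s .
\]
\item For every $t>0$,
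\[
\int_{B_2\cap\{V\le t\}}|\nabla V|^{k-l+1}\sigma_l\,dx\le Ct\,d^k .
\]
\item If $n>2k$, $a,b\ge0$ and $a(n-2k)+b(n-k)<n(k-l)$, then
\[
\int_{B_2}V^a|\nabla V|^b\sigma_l\,dx\le Cd^{a+b+l}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The case $r=0$ is \eqref{eq:Labutin}. For $r>0$, average \eqref{eq:Labutin} over $y\in B_r(x)$. When $s\le r$, the average of $\theta_V(y,s)$ is at most $C(s/r)^{2k}\theta_V(x,2r)$. By Jensen's inequality these scales contribute at most $C\theta_V(x,2r)^{1/k}$, which is controlled by the integral over $[2r,4r]$. When $s\ge r$, use $B_s(y)\subset B_{2s}(x)$.

We prove (2) and (3) on every ball $B_r$ with $r<5$, by induction on $l$. Below, $\zeta\ge0$ is a cutoff function with compact support in $B_5$.

(2) Replace $V$ by $\chi(V)$, where $\chi$ is smooth, concave and nondecreasing, $\chi(s)=s$ for $s\le t$, and $\chi\le2t$. This preserves the hypotheses and does not increase $d$. So we may assume $V\le2t$. For $b\ge0$ and $j\ge1$,
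\begin{equation}\label{eq:divV}
\dv\big(|\nabla V|^bT_{j-1}\nabla V\big)=b|\nabla V|^{b-2}T_j(\nabla V,\nabla V)-(j+b)|\nabla V|^b\sigma_j .
\end{equation}
Take $j=l+1$ and $b=k-l-1$. The first term on the right is then nonnegative. Testing with $\zeta V$ and using \eqref{eq:TW},
\begin{align*}
J_l&:=\int\zeta|\nabla V|^{k-l-1}T_l(\nabla V,\nabla V)\\
&\le Ct\int_{B_5}\big(|\nabla V|^{k-l-1}\sigma_{l+1}+|\nabla V|^{k-l}\sigma_l\big)\le Ct\,d^k .
\end{align*}
For $l=0$ this is the claim. For $l\ge1$, take $j=l$ and $b=k-l+1$ in \eqref{eq:divV}, and test with $\zeta$:
\[
(k+1)\int\zeta|\nabla V|^{k-l+1}\sigma_l\le(k-l+1)J_l+C\int|\nabla\zeta|\,|\nabla V|^{k-l+2}\sigma_{l-1}.
\]
The last integral is covered by the induction hypothesis.

(3) For fixed $l$, H\"older's inequality and \eqref{eq:TW} reduce the claim to the case $b=0$, $a\ge1$. For $l=0$ this case follows from \eqref{eq:TW} and the Sobolev inequality. For $l\ge1$,
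\begin{align*}
l\int\zeta V^a\sigma_l&=\int T_{l-1}\big(\nabla V,\nabla(\zeta V^a)\big)\\
&\le C\int_{\operatorname{supp}\zeta}\big(V^{a-1}|\nabla V|^2+V^a|\nabla V|\big)\sigma_{l-1}.
\end{align*}
Both terms satisfy the condition in (3) with $l-1$ in place of $l$.
\end{proof}

Now let $u$ solve \eqref{eq:PDE} and write $\theta=\theta_U$. Taking $V(y)=U(x_0+Ry)-m(x_0,8R)$, we obtain
\begin{gather}
\theta(x_0,3R)\le C\delta(x_0,R)^k,\label{eq:mass}\\
m(x,r)\le m(x_0,8R)+C\delta(x_0,R)+C\int_r^R\theta(x,s)^{\frac1k}\frac{ds}s\label{eq:wolff}
\end{gather}
for $|x-x_0|\le2R$ and $0\le r\le R/4$. Here $m(x,0)=U(x)$.

\begin{lem}\label{lem:maximal}
Let $\nu$ be a finite measure on $B_{3R}(x_0)$. For all $r\in[R,2R]$ outside a set of measure at most $R/4$,
\[
\nu(B_s(x))\le C\,\frac sR\,\nu(B_{3R}(x_0))\qquad\text{for }x\in\partial B_r(x_0),\ 0<s\le R .
\]
\end{lem}

\begin{proof}
Push $\nu$ forward by $x\mapsto|x-x_0|$ and apply the weak type $(1,1)$ maximal inequality on the line.
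\end{proof}

\section{A flux inequality}\label{sec:flux}

For a smooth function $v$, let $\omega(v)=e^{(n-2k)\rho v}$ and $T=T_{k-1}(A(\rho,v))$. Define the stress tensor
\begin{equation}\label{eq:S}
S_{ij}[v]=\omega(v)\Big(v_i\,(T\nabla v)_j-\frac12|\nabla v|^2T_{ij}\Big).
\end{equation}
By Lemma \ref{lem:identities},
\begin{equation}\label{eq:conservation}
\partial_jS_{ij}[v]=-k\,\omega(v)\,\sigma_k(A(\rho,v))\,v_i .
\end{equation}

Let $u$ solve \eqref{eq:PDE}. Write $x=(h,y)\in\R\times\R^{n-1}$, let $\nabla'$ be the gradient in $y$, and put $u^*(h,y)=u(-h,y)$. Define
\[
W(h,y)=\min_{|\lambda|\le1}u(\lambda h,y),\qquad W_\ep=\varrho_\ep*W,
\]
where $\varrho_\ep$ is a standard mollifier supported in $B_\ep$. Then $W\le u$, and $W$ and $u$ have the same minimum on each closed ball centered at $0$. Also $W$ is nonincreasing in $h$ for $h>0$, so $\partial_hW_\ep\le0$ for $h\ge\ep$.

As the minimum of a family that is locally bounded in $C^2$, the function $W$ is locally semiconcave. Thus it is twice differentiable almost everywhere. The singular part $P$ of the distribution $-\nabla^2W$ is a positive semidefinite matrix-valued measure. We write $A(\rho,W)$ for the locally integrable matrix formed from the pointwise derivatives.

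\begin{lem}\label{lem:W}
Let $A_\ep=\varrho_\ep*A(\rho,W)$. Then $A_\ep$ and $A(\rho,W_\ep)$ lie in $\Gk$ on all of $\R^n$, and
\begin{equation}\label{eq:super}
\sigma_k(A(\rho,W_\ep))\ge f(W_\ep)+T_{k-1}(A_\ep):(\varrho_\ep*P)-o(1),
\end{equation}
where $o(1)\to0$ locally uniformly as $\ep\to0$.
\end{lem}

\begin{proof}
Let $W$ be twice differentiable at $(h_0,y_0)$, with $h_0>0$. Choose $|s|\le h_0$ with $W(h_0,y_0)=u(s,y_0)$. Put
\[
\phi(h,y)=\begin{cases}u(s+h-h_0,y),&s\ge0,\\ u(s-h+h_0,y),&s<0.\end{cases}
\]
Then $\phi$ solves \eqref{eq:PDE} and touches $W$ from above at $(h_0,y_0)$. Hence $A(\rho,W)\ge A(\rho,\phi)$ there. Since $W$ is even in $h$, we conclude that $A(\rho,W)\in\Gk$ and $\sigma_k(A(\rho,W))\ge f(W)$ almost everywhere. By Jensen's inequality, $A_\ep\in\Gk$ and
\[
\sigma_k(A_\ep)\ge\big(\varrho_\ep*f(W)^{1/k}\big)^k=f(W_\ep)-o(1).
\]
The map $Q(X)=\frac12|X|^2I-X\otimes X$ is quadratic. Therefore
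\[
A(\rho,W_\ep)(x)=A_\ep(x)+\varrho_\ep*P(x)+\rho\int\varrho_\ep(x-z)\,Q\big(\nabla W(z)-\nabla W_\ep(x)\big)\,dz .
\]
The last term lies in $\overline{\Gk}$ by \eqref{eq:Q}. Now apply \eqref{eq:garding}.
\end{proof}

\begin{lem}\label{lem:plane}
As $\ep\to0$, $S_{11}[W_\ep](\ep,\cdot)\to S_{11}[u](0,\cdot)$ in $L^1_{\rm loc}(\R^{n-1})$.
\end{lem}

\begin{proof}
In the previous proof, $u_1(s,y_0)$ is $\le0$ if $s=h_0$, is $\ge0$ if $s=-h_0$, and vanishes otherwise. So for almost every $(h,y)$ with $h>0$,
\begin{equation}\label{eq:gradW}
\nabla W(h,y)=\big(-|u_1(s,y)|,\ \nabla'u(s,y)\big)\qquad\text{for some }|s|\le h .
\end{equation}
The right side is locally Lipschitz in $(s,y)$. Hence $\nabla W$ has oscillation $O(\ep)$ on $B_\ep((\ep,y))$, and $\nabla^2W_\ep(\ep,y)$ is locally bounded, uniformly in $\ep$. It therefore suffices to prove convergence for almost every $y$.

Suppose $u_1(0,y)\ne0$. Near $(0,y)$, on the side $h\ge0$, the function $W$ coincides with $u$ or with $u^*$. The claim follows because $S_{11}[u^*]=S_{11}[u]$ on $\{h=0\}$.

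At almost every other $y$ we have both $u_1(0,y)=0$ and $\nabla'u_1(0,y)=0$. By \eqref{eq:gradW}, for almost every $(h,y')\in B_\ep((\ep,y))$,
\[
\partial_hW(h,y')=O(\ep),\qquad\nabla'W(h,y')=\nabla'u(0,y')+O(\ep^2).
\]
So the value, the gradient and the tangential Hessian of $W_\ep$ at $(\ep,y)$ converge to those of $u$ at $(0,y)$. The first term in \eqref{eq:S} tends to $0$, which is its value for $u$. The second term converges because $T_{11}$ involves only tangential second derivatives.
\end{proof}

Given $x_0$ and $R$, let $\mathcal R$ be the set of $r\in[R,2R]$ with $\max_{\partial B_r(x_0)}U\le t(x_0,R)$. Define
\begin{equation}\label{eq:eta}
\eta(x)=|\mathcal R|^{-1}\,\big|\mathcal R\cap(|x-x_0|,\infty)\big| .
\end{equation}
This function is radially nonincreasing, equals $1$ on $B_R(x_0)$, and vanishes outside $B_{2R}(x_0)$. Moreover $|\nabla\eta|\le2/R$, and $\nabla\eta=0$ almost everywhere outside $\{U\le t(x_0,R)\}$.

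\begin{prop}\label{prop:flux}
Let $\eta$ be given by \eqref{eq:eta} with $x_0=0$, and put
\[
D_\ep(R)=\int_{\{h>\ep\}}\eta\,\omega(W_\ep)\big(\sigma_k(A(\rho,W_\ep))-f(W_\ep)\big)\,|\partial_hW_\ep|\,dx .
\]
Then $\limsup_{\ep\to0}D_\ep(R)\le C(n,k)\,\Theta(0,R)$.
\end{prop}

\begin{proof}
Let $G'=\omega f$. For smooth $v$ with values in the range of $u$, \eqref{eq:conservation} gives
\[
k\,\omega(v)\big(\sigma_k(A(\rho,v))-f(v)\big)(-v_1)=\partial_jS_{1j}[v]+k\,\partial_1G(v).
\]
Multiply by $\eta$ and integrate over $\{h>a\}$. The right side becomes
\[
-\int_{\{h>a\}}\big(S_{1j}[v]\eta_j+kG(v)\eta_1\big)dx-\int_{\{h=a\}}\eta\big(S_{11}[v]+kG(v)\big)dy .
\]
This expression equals $kD_\ep(R)$ for $(v,a)=(W_\ep,\ep)$, and it equals $0$ for $(v,a)=(u,0)$. We subtract. By Lemma \ref{lem:plane}, the integrals over the hyperplanes cancel in the limit. So
\begin{multline*}
kD_\ep(R)\le\int\big(|S[u]|+|S[W_\ep]|\big)|\nabla\eta|\,dx\\
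+k\int_{\{h>0\}}\big(G(u)-G(W)\big)\eta_1\,dx+o(1).
\end{multline*}
The second integral is nonpositive, because $W\le u$, $G$ is increasing, and $\eta_1\le0$ for $h>0$.

By Lemma \ref{lem:U},
\begin{equation}\label{eq:Sbound}
|S[u]|\le CU^\kappa|\nabla U|^2\sigma_{k-1}(-\nabla^2U).
\end{equation}
Apply Lemma \ref{lem:potential}(2), with $l=k-1$, to $U(R\,\cdot)-m(0,8R)$. This gives $\int|S[u]||\nabla\eta|\le C\Theta(0,R)$.

Let $U_\ep$ be formed from $W_\ep$ as $U$ is from $u$. Up to errors $o(1)$, it has the same minima as $U$ on $\overline{B_R}$ and $\overline{B_{8R}}$, and it is at most $t(0,R)$ where $\nabla\eta\ne0$. Since $W_\ep$ is admissible by Lemma \ref{lem:W}, the same argument gives $\int|S[W_\ep]||\nabla\eta|\le C\Theta(0,R)+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Call a segment $[a,b]$ a \emph{chord} if $u(a)=u(b)$, if $u>u(a)$ in its interior, and if the derivative of $u$ along the segment is nonzero at both ends.

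\emph{Step 1: $u$ is symmetric about the perpendicular bisector of every chord.}
Choose coordinates with $b=(h_0,0)=-a$ and $h_0>0$. Near $b$ we have $W=\min(u,u^*)$, and $\partial_hu,\partial_hu^*\le-c<0$. The difference $w=u-u^*$ vanishes at $b$. Since $\Gk$ is convex, $w$ solves a linear homogeneous elliptic equation with smooth coefficients on $\R^n$.

Suppose $w\not\equiv0$. By unique continuation \cite{Ar}, there are points $z$ arbitrarily close to $b$ with $w(z)\ne0$. Apply the Hopf lemma in the largest ball about $z$ on which $w\ne0$. We obtain a point $z_1$ near $b$ with $w(z_1)=0$ and $\nabla w(z_1)\ne0$.

In a small ball $B$ about $z_1$, the set $\{w=0\}$ is a smooth hypersurface, and $\tr P$ equals $|\nabla w|$ times its surface measure. In $B$, the matrix $A(\rho,W)$ equals $A(\rho,u)$ or $A(\rho,u^*)$ almost everywhere. So on the concentric ball $\frac12B$, the matrices $A_\ep$ stay in a compact subset of $\Gk$, and $T_{k-1}(A_\ep)\ge cI$. The middle term on the right of \eqref{eq:super} is nonnegative everywhere. Hence, for all $R$ with $B\subset B_R$,
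\[
\liminf_{\ep\to0}D_\ep(R)\ge c\int_{\frac12B\cap\{w=0\}}|\nabla w|\,d\mathcal H^{n-1}>0 .
\]
This lower bound does not depend on $R$. It contradicts Proposition \ref{prop:flux} and the hypothesis. Thus $u\equiv u^*$.

\emph{Step 2: there are chords in an open set of directions.}
Take a point where $\nabla u\ne0$. Since $k\ge2$, we have $T_1(\nabla u,\nabla u)>0$. That is, $A(\rho,u)$ has positive trace on $(\nabla u)^\perp$. As $\rho\ge0$, there is a unit vector $e$ with $u_e=0$ and $u_{ee}<0$ at this point. So the line through the point in direction $e$ contains a chord. By the implicit function theorem, so do the lines through it in all nearby directions.

\emph{Step 3: conclusion.}
Let $\mathcal G$ be the group of Euclidean isometries preserving $u$. By Steps 1 and 2, its linear part contains all reflections whose normals are close to $e$. In each $2$-plane through $e$, these generate all rotations of the plane, and hence all reflections with normal in the plane. So the linear part is $O(n)$.

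The translations in $\mathcal G$ therefore form an $O(n)$-invariant subgroup of $\R^n$. This subgroup is trivial, since otherwise it would be $\R^n$ and $u$ would be constant. Thus $\mathcal G\to O(n)$ is an isomorphism. The element with linear part $-I$ is central and has exactly one fixed point. All of $\mathcal G$ fixes this point, and $u$ is radial.
\end{proof}

\section{Local estimates}\label{sec:local}

In this section and the next, $n=2k+1$ and $u$ solves \eqref{eq:PDE}, with $u>0$ if $\rho=0$. Thus $U>0$, and $U=e^{u/2k}$ if $\rho=1$. Put
\[
g=e^{\frac k{k+1}\rho u}f(u).
\]
We will bound $t(x_0,R)$ by the logarithm of an integral of $g$. If $\rho=0$, then $g=\sigma_k(-\nabla^2U)$. If $\rho=1$, then $\sigma_k(-\nabla^2U)$ also contains gradient terms. We first show that they are of higher order.

\begin{lem}\label{lem:higher}
If $m(x,8s)\ge\max\{1,\delta(x,s)\}$, then
\[
\theta(x,s)\le\frac Cs\int_{B_{2s}(x)}g\,dx+C\,\frac{\delta(x,s)^{k+1}}{m(x,8s)} .
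\]
\end{lem}

\begin{proof}
We may assume $\rho=1$. Let $m=m(x,8s)$ and
\[
v(y)=u(x+sy)-2k\ln m,\qquad V=e^{v/2k}-1 .
\]
Then $V\ge0$ on $\overline{B_8}$, and $d=\min_{\overline{B_1}}V=\delta(x,s)/m\le1$. Write $A=A(1,v)$ and $\xi=\frac12|\nabla v|^2$. We compare the two vector fields
\begin{align*}
X&=(2k)^k\,T_{k-1}(-\nabla^2V)\nabla V,\\
Y&=e^{\frac k{k+1}v}\sum_{j=1}^k\frac{k+j}{k+1}\,\xi^{j-1}T_{k-j}(A)\nabla v .
\end{align*}
By \eqref{eq:divV} and Corollary \ref{cor:Y},
\begin{equation}\label{eq:XY}
-\dv X=k(2k)^k\sigma_k(-\nabla^2V),\qquad-\dv Y\le k\,e^{\frac k{k+1}v}\sigma_k(A).
\end{equation}

The vector $T_{k-1}(M)\nabla v$ does not change when a multiple of $\nabla v\otimes\nabla v$ is added to $M$. So \eqref{eq:HessU} gives
\[
X=e^{v/2}\,T_{k-1}(A+\xi I)\nabla v=e^{v/2}\sum_{j=1}^ka_j\,\xi^{j-1}T_{k-j}(A)\nabla v ,
\]
where the $a_j$ are constants and $a_1=1$. On $B_8$ we have
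\[
(1+V)^k=e^{v/2}\le e^{\frac k{k+1}v}\le(1+V)^{2k-1},\qquad|\nabla v|=\frac{2k|\nabla V|}{1+V}.
\]
Also $\sigma_l(A)\le C(1+V)^{-l}\sigma_l(-\nabla^2V)$, by Lemma \ref{lem:U}. Therefore
\begin{align*}
|X-Y|\le{}&C(V+V^{k-1})|\nabla V|\,\sigma_{k-1}(-\nabla^2V)\\
&+C\sum_{j=2}^k(1+V^{k-j})|\nabla V|^{2j-1}\sigma_{k-j}(-\nabla^2V).
\end{align*}
Each term has the form $V^a|\nabla V|^b\sigma_l$ with $l=k-j$, $b=2j-1$ and $a\le k-j$. Thus $a+b(k+1)\le nj-1$, and Lemma \ref{lem:potential}(3) applies. Each term also has $a+b+l\ge k+1$. Hence $\int_{B_2}|X-Y|\le Cd^{k+1}$.

Test \eqref{eq:XY} with a cutoff function that equals $1$ on $B_1$ and is supported in $B_2$. We get
\[
\int_{B_1}\sigma_k(-\nabla^2V)\le C\int_{B_2}e^{\frac k{k+1}v}\sigma_k(A)+Cd^{k+1}.
\]
The left side equals $m^{-k}\theta(x,s)$. The integral on the right equals $m^{-2k^2/(k+1)}s^{-1}\int_{B_{2s}(x)}g$. The lemma follows, since $m\ge1$ and $2k^2/(k+1)\ge k$.
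\end{proof}

\begin{prop}\label{prop:log}
Let $\tau>0$, $R>0$ and $K=\int_{B_{3R}(x_0)}g^{1+\tau}dx$. Then
\[
t(x_0,R)\le C\Big(1+m(x_0,R)+\delta(x_0,R)\ln\big(2+R+K/R\big)\Big),
\]
where $C=C(k,\tau)$.
\end{prop}

\begin{proof}
Write $\delta=\delta(x_0,R)$ and $L=\ln(2+R+K/R)$. Apply Lemma \ref{lem:maximal} to the measures $\sigma_k(-\nabla^2U)dx$ and $g^{1+\tau}dx$. The radii that are good for both have measure at least $R/2$. It suffices to bound $U(x)$ when $|x-x_0|$ is such a radius. By \eqref{eq:mass} and H\"older's inequality,
\begin{align}
\theta(x,s)^{1/k}&\le C_0\delta, &&0<s\le R,\label{eq:good1}\\
\frac1s\int_{B_{2s}(x)}g&\le C\,(K/R)^{\frac1{1+\tau}}\,s^{\frac{(n-1)\tau}{1+\tau}}, &&0<s\le R/2.\label{eq:good2}
\end{align}
Put
\[
s_i=8^{-i}R,\quad m_i=m(x,s_i),\quad d_i=m_i-m_{i-1},\quad b_i=\Big(\frac1{s_i}\int_{B_{2s_i}(x)}g\Big)^{\frac1k}.
\]
The numbers $m_i$ increase to $U(x)$. By \eqref{eq:good2}, there is an integer $1\le i_0\le CL$ with $\sum_{i>i_0}b_i\le1$. By \eqref{eq:wolff} and \eqref{eq:good1},
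\begin{equation}\label{eq:large}
m_{i_0}\le m(x_0,R)+C\delta L .
\end{equation}

We turn to the smaller scales. For each $\ep>0$ there is $\Lambda=\Lambda(\ep,k)$ such that, for $i\ge1$,
\begin{equation}\label{eq:small}
\theta(x,s_i)^{1/k}\le Cb_i+\ep d_i\qquad\text{whenever }m_{i-1}\ge1+\Lambda\delta .
\end{equation}
Indeed, if $\ep d_i\ge C_0\delta$, this follows from \eqref{eq:good1}. Otherwise $d_i/m_{i-1}\le C_0/(\ep\Lambda)$, and it follows from Lemma \ref{lem:higher} when $\Lambda$ is large.

If $U(x)\le1+\Lambda\delta$, we are done. If not, let $j$ be the first index greater than $i_0$ with $m_j\ge1+\Lambda\delta$. Then
\[
m_{j-1}\le\max\{m_{i_0},\,1+\Lambda\delta\}.
\]
Apply \eqref{eq:wolff} with center $x$, radius $s_{j-1}$ and $r=0$. Use \eqref{eq:good1} for $i=j-1,j$ and \eqref{eq:small} for $i>j$. Since $U>0$,
\begin{align*}
U(x)&\le Cm_{j-1}+C_1\sum_{i\ge j-1}\theta(x,s_i)^{1/k}\\
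&\le C(m_{j-1}+\delta+1)+C_1\ep\sum_{i>j}d_i ,
\end{align*}
where $C_1$ depends only on $k$. The last sum is at most $U(x)$. Take $\ep=1/(2C_1)$ and use \eqref{eq:large}.
\end{proof}

\section{Bounded integral of $g^{1+\tau}$}\label{sec:integral}

The hypotheses on $f$ in Theorem \ref{thm:main} are used only in the next result.

\begin{thm}\label{thm:integral}
In cases (2) and (3) of Theorem \ref{thm:main}, there are $\tau,C>0$, depending only on $k$ and $f$, such that
\[
\int_{B_1(x)}g^{1+\tau}dx\le C\qquad\text{for all }x\in\R^n .
\]
\end{thm}

\begin{proof}
Define
\begin{equation}\label{eq:GH}
\begin{aligned}
G(s)&=\int_0^sf(r)\,dr, & H(s)&=nG(s)-\frac{sf(s)}{k+1}, &&\text{if }\rho=0,\\
G(s)&=\int_{-\infty}^se^rf(r)\,dr, & H(s)&=nG(s)-e^sf(s), &&\text{if }\rho=1.
\end{aligned}
\end{equation}
By l'H\^opital's rule, as $s\to\infty$ we have, respectively,
\[
\frac{H(s)}{sf(s)}\to\frac n{q+1}-\frac1{k+1},\qquad\frac{H(s)}{e^sf(s)}\to\frac n{\beta+1}-1 .
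\]
These limits are nonzero by hypothesis. For large $U$, the value $f(u)$ is bounded by a power of $U$. So for small $\tau$ and large $U$, the function $g^{1+\tau}$ is at most $uf(u)$, respectively $e^uf(u)$. Where $U$ is bounded, so are $g$ and $H(u)$. Thus, for a fixed choice of sign,
\begin{equation}\label{eq:gap}
\pm H(u)\ge c\,g^{1+\tau}-C .
\end{equation}

Fix $x_0$ and $0<R\le1$. We first bound $m=m(x_0,R)$. By Lemma \ref{lem:U} and the hypothesis $q>k$ or $\beta>0$, there is $\alpha>0$ such that $\sigma_k(-\nabla^2U)\ge U^{k+\alpha}$ wherever $U$ is large. If $m$ is large, \eqref{eq:mass} then gives $R^{2k}m^{k+\alpha}\le Cm^k$. Hence $m\le CR^{-C}$ in all cases. By Proposition \ref{prop:log},
\begin{equation}\label{eq:tbar}
\bar t:=1+m+t(x_0,R)\le CR^{-C}\ln\Big(2+\int_{B_{3R}(x_0)}g^{1+\tau}\Big).
\end{equation}

Next, let $Z$ be the Pohozaev vector field of Theorem \ref{thm:pohozaev}, so that $\dv Z=kH(u)$. On $B_{2R}(x_0)\cap\{U\le\bar t\}$, Lemma \ref{lem:U} gives
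\[
|Z|\le C\bar t^{\,C}\Big(1+\big(|\nabla U|+|\nabla U|^2\big)\sigma_{k-1}(-\nabla^2U)+|\nabla U|^3\sigma_{k-2}(-\nabla^2U)\Big).
\]
Apply \eqref{eq:TW} and Lemma \ref{lem:potential}(2) to $U(x_0+R\,\cdot)$. They show that the integral of $|Z|$ over this set is at most $CR\,\bar t^{\,C}$. With $\eta$ as in \eqref{eq:eta}, it follows that
\[
k\Big|\int\eta H(u)\Big|=\Big|\int Z\cdot\nabla\eta\Big|\le C\bar t^{\,C}.
\]
Together with \eqref{eq:gap} and \eqref{eq:tbar}, this yields
\begin{equation}\label{eq:feedback}
\int_{B_R(x_0)}g^{1+\tau}\le CR^{-C}\ln^C\Big(2+\int_{B_{3R}(x_0)}g^{1+\tau}\Big).
\end{equation}

Finally, let $\Phi(r)=\int_{B_r(x)}g^{1+\tau}$ and $1\le r<r'\le2$. Cover $B_r(x)$ by at most $C(r'-r)^{-n}$ balls of radius $(r'-r)/3$ with centers in $B_r(x)$. By \eqref{eq:feedback} and Young's inequality, for some fixed $N$,
\[
\Phi(r)\le C(r'-r)^{-C}\big(1+\Phi(r')\big)^{1/2}\le\tfrac12\Phi(r')+C(r'-r)^{-N}.
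\]
Iterate along $r_i=2-\lambda^i$, where $0<\lambda<1$ and $\lambda^{-N}<2$. Since $\Phi(2)<\infty$, we obtain $\Phi(1)\le C$.
\end{proof}

\begin{rem}\label{rem:poly}
Theorem \ref{thm:integral} also holds for $\rho=1$ and $f(s)=e^{2ks}p(s)$, where $p$ is a nonconstant positive polynomial. In this case
\[
H(s)=-\int_{-\infty}^se^{nr}p'(r)\,dr\sim-\frac1ne^{ns}p'(s)\qquad\text{as }s\to\infty,
\]
while $g=e^{(n-\frac1{k+1})u}p(u)$. So \eqref{eq:gap} holds, and the rest of the proof is unchanged.
\end{rem}

\section{Proof of main theorems}\label{sec:proofs}

In each proof we fix $x_0\in\R^n$, omit it from the notation $m$, $\delta$, $t$, $\Theta$, and verify the hypothesis of Theorem \ref{thm:criterion}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $n=2k+1$ and $U>0$, we have
\[
\Theta(R)\le t(R)^{\kappa+1}\delta(R)^k,\qquad\sum_{i\ge0}\delta(8^i)\le m(1)<\infty .
\]
So it suffices to show that $t(8^i)$ is bounded along a subsequence. In case (1) this is clear.

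In cases (2) and (3), Theorem \ref{thm:integral} gives $\int_{B_{3R}(x_0)}g^{1+\tau}\le CR^n$ for $R\ge1$. By Proposition \ref{prop:log},
\[
t(8^i)\le C\big(1+m(1)+i\,\delta(8^i)\big)\qquad\text{for }i\ge1 .
\]
Since $\sum_i\delta(8^i)$ converges, $\liminf_{i\to\infty}i\,\delta(8^i)=0$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:model}]
For \eqref{eq:LE} with $q>k(2k+3)$, use Theorem \ref{thm:main}(2). By \cite[Corollary 1.4 and Theorem 1.6]{DFGQ}, there is no solution for $0<q<k(2k+3)$, and every solution for $q=k(2k+3)$ is radial.

For \eqref{eq:FMW} with $\beta\ne2k\rho$, use Theorem \ref{thm:main}(3). If $\beta=2k\rho$ and $p$ is not constant, the same proof applies by Remark \ref{rem:poly}. If $\beta=2k\rho$ and $p$ is constant, the equation is the $\sigma_k$-Yamabe equation. Its entire admissible solutions are radial by \cite{LL}.
\end{proof}

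\begin{proof}[Proof of Theorem \ref{thm:high}]
In case (1), $\theta(x_0,s)=o(s^{2k+1-n})$ as $s\to\infty$. Letting $R\to\infty$ in \eqref{eq:wolff}, we find
\[
\delta(r)\le m(r)-\inf u\le C\int_r^\infty\theta(x_0,s)^{\frac1k}\frac{ds}s=o\big(r^{-\frac{n-2k-1}k}\big).
\]
Since $u$ is bounded, $\Theta(r)\to0$.

In cases (2) and (3), the hypothesis says that $0<U=o(|x|^{-\alpha})$ with $\alpha(k+1+\kappa)=n-2k-1$. Both $t(R)$ and $\delta(R)$ are then $o(R^{-\alpha})$. Again $\Theta(R)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
Here $U=u$ and $\kappa=0$. By Lemma \ref{lem:maximal} and \eqref{eq:mass}, for at least half of the radii $r\in[R,2R]$,
\[
\theta(x,s)\le C\,\frac sR\,\delta(R)^k\qquad\text{for }x\in\partial B_r(x_0),\ 0<s\le R .
\]
On these spheres, \eqref{eq:wolff} gives $u\le m(8R)+C\delta(R)$. Hence
\[
\Theta(R)\le CR^{-1}\delta(R)^{k+1}.
\]
For large $R$ we have $\delta(R)\le u(0)-\min_{\overline{B_{9R}(0)}}u$. So \eqref{eq:growth} implies $\liminf\Theta(R)=0$.

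If $\rho=1$, the inequality $\sigma_1(A(1,u))>0$ says that $e^{(n-2)u/2}$ is superharmonic. This function is therefore at least $c|x|^{2-n}$ for $|x|\ge1$. Thus $u\ge-2\ln|x|-C$ there, and \eqref{eq:growth} holds automatically.
\end{proof}

\section{Non-radial solutions}\label{sec:examples}

\begin{prop}
Let $n\ge2k+2$ and $\rho\ge0$. Then \eqref{eq:PDE} has a non-radial solution that is bounded from above, with $f$ of the following form.
\begin{enumerate}
\item If $\rho=0$, then $f=cu^q$ with $c>0$ and $q=\frac{k(n+1)}{n-1-2k}>q_*$. The solution is positive, and $\int_{B_R}f(u)\,dx=O(R)$.
\item If $\rho>0$, then $f=e^{\beta u}p(u)$ with $\beta>2k\rho$. The function $p$ is smooth, lies between two positive constants, and is constant near $+\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $x=(h,y)$ and $z=(1+|y|^2)^{-1}\in(0,1]$. Both solutions will be independent of $h$.

For (1), take $u=z^\alpha$ with $\alpha=\frac{n-1-2k}{2k}$. This is the standard critical solution on $\R^{n-1}$. The eigenvalues of $-\nabla^2u$ are
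\[
2\alpha z^{\alpha+1}\Big(1-\tfrac{n-1}k(1-z),\,1,\dots,1,\,0\Big).
\]
They lie in $\Gk$, and $\sigma_k=cz^{(n+1)/2}=cu^q$. This function is integrable in $y$.

For (2), take $u=\frac\ep2\ln z$ and put $a=\frac{\rho\ep}2(1-z)$. The eigenvalues of $A(\rho,u)$ are
\[
\ep z\,(2z-1+a,\,1-a,\dots,1-a,\,-a).
\]
Since $n-1>2k$, we have $(-1,1,\dots,1,0)\in\Gk$. So for small $\ep$ the vector in parentheses lies in $\Gk$ for all $z\in[0,1]$. Thus $\sigma_k=z^k\Pi(z)$, where $\Pi$ is a polynomial that is positive on $[0,1]$. Set $\beta=2k/\ep$ and $p(s)=\Pi(e^{2s/\ep})$ for $s\le0$. Extend $p$ to a smooth positive function that is constant for large $s$.
\end{proof}

In both examples the exponent is not critical in $\R^n$. So Theorem \ref{thm:main} fails for $n\ge2k+2$, with the excluded values understood as the critical exponents of $\R^n$.

\begin{rem}
For $n=2k$, the function
\[
u=-\frac1k\sum_{i=1}^k\ln\cosh(\sqrt k\,x_i)
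\]
is admissible and solves $\sigma_k(-\nabla^2u)=e^{nu}$. Hence condition \eqref{eq:growth} cannot simply be dropped from Theorem \ref{thm:even}.
\end{rem}

\appendix
\section{Pohozaev identity}

Let $u$ be any smooth function. We evaluate $\sigma_l$ and $T_l$ at $A=A(\rho,u)$, and write $\omega=e^{(n-2k)\rho u}$ and $\xi=\frac12|\nabla u|^2$. The Newton tensors of a Hessian are divergence free. So are those of the Schouten tensor of a locally conformally flat metric \cite{V}. In Euclidean terms these two facts read
\begin{equation}\label{eq:divT}
\dv T_l=\rho\big((n-l)\sigma_lI-(n-2l)T_l\big)\nabla u .
\end{equation}
From $\nabla^2u=-A+\rho\nabla u\otimes\nabla u-\rho\xi I$ we also have
\begin{equation}\label{eq:algebra}
\begin{aligned}
T_l\nabla\xi&=(T_{l+1}-\sigma_{l+1}I+\rho\xi T_l)\nabla u,\\
T_l:\nabla^2u&=-(l+1)\sigma_{l+1}+\rho T_l(\nabla u,\nabla u)-\rho(n-l)\xi\sigma_l .
\end{aligned}
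\end{equation}
For $1\le j\le k$, put
\[
Y_j=\omega\xi^{j-1}T_{k-j}\nabla u,\qquad E_j=Y_j\cdot\nabla u,\qquad N_j=\omega\xi^j\sigma_{k-j}.
\]
Put also $E_0=0$ and $N_0=\omega\sigma_k$. Note that $E_k=2N_k$.

\begin{lem}\label{lem:identities}
The identity \eqref{eq:conservation} holds. Moreover, for $1\le j\le k$,
\begin{equation}\label{eq:divY}
\dv Y_j=(j-1)E_{j-1}-(k+j-1)N_{j-1}-\rho jE_j+\rho(n-k+j)N_j .
\end{equation}
\end{lem}

\begin{proof}
Differentiate the four factors of $Y_j$ in turn, using \eqref{eq:divT} and \eqref{eq:algebra}. The four contributions are
\begin{gather*}
\rho(n-2k)E_j,\qquad(j-1)(E_{j-1}-2N_{j-1}+\rho E_j),\\
2\rho(n-k+j)N_j-\rho(n-2k+2j)E_j,\\
-(k-j+1)N_{j-1}+\rho E_j-\rho(n-k+j)N_j .
\end{gather*}
Their sum is \eqref{eq:divY}.

Write $T=T_{k-1}$. By \eqref{eq:S}, the vector with components $\partial_jS_{ij}[u]$ is
\[
(\dv Y_1)\nabla u+\omega\big(\nabla^2u\,T-T\,\nabla^2u\big)\nabla u-\xi\dv(\omega T).
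\]
Since $T$ commutes with $A$, the second term equals $\rho E_1\nabla u-2\rho\xi Y_1$. By \eqref{eq:divT}, the third term equals $2\rho\xi Y_1-\rho(n-k+1)N_1\nabla u$. By \eqref{eq:divY} with $j=1$, the total is $-kN_0\nabla u$.
\end{proof}

\begin{cor}\label{cor:Y}
Let $n=2k+1$, $\rho=1$ and $A\in\Gk$. Then the vector field $Y=e^{-\frac u{k+1}}\sum_{j=1}^k\frac{k+j}{k+1}Y_j$ satisfies
\[
-\dv Y\le k\,e^{\frac k{k+1}u}\sigma_k .
\]
\end{cor}

\begin{proof}
Sum \eqref{eq:divY} with weights $\frac{k+j}{k+1}$. The terms $N_1,\dots,N_{k-1}$ cancel. Since $E_k=2N_k$, the sum is $-kN_0+\sum_j\frac j{k+1}E_j$. Hence
\[
e^{\frac u{k+1}}\dv Y=-kN_0+\sum_{j=1}^k\frac{k(j-1)}{(k+1)^2}E_j\ge-kN_0 .\qedhere
\]
\end{proof}

\begin{thm}\label{thm:pohozaev}
Let $n=2k+1$, let $u$ solve \eqref{eq:PDE}, and let $G$ and $H$ be as in \eqref{eq:GH}. Put
\[
Z=\big(S[u]^{\top}+kG(u)I\big)(x-x_0)+\begin{cases}
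\dfrac{uY_1-(k+2)Y_2}{k+1},&\rho=0,\\[2mm]
Y_1,&\rho=1.
\end{cases}
\]
Then $\dv Z=kH(u)$.
\end{thm}

\begin{proof}
By \eqref{eq:conservation}, the first part of $Z$ has divergence
\[
\tr S[u]+nkG(u)=E_1-(k+2)N_1+nkG(u).
\]
If $\rho=1$, then \eqref{eq:divY} gives $\dv Y_1=-ke^uf(u)-E_1+(k+2)N_1$. If $\rho=0$, it gives $\dv(uY_1)=E_1-kuf(u)$ and $\dv Y_2=E_1-(k+1)N_1$. In both cases the terms $E_1$ and $N_1$ cancel, and $kH(u)$ remains.
\end{proof}

\end{document}
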